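\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\s}{\mathbf s}
\newcommand{\bk}{\boldsymbol\kappa}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{What is the order of a Riesz distribution?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I compute, for every $\alpha\in\C$, the order of the Riesz distribution
$\cR_\alpha$ on a simple Euclidean Jordan algebra. This answers a question of
Sokal, who treated order zero. I also find all the complex multiparameters for
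which the Riesz distribution on an arbitrary homogeneous cone is a complex Radon
measure.

\medskip

Je calcule, pour tout $\alpha\in\C$, l'ordre de la distribution de Riesz
$\cR_\alpha$ sur une alg\`ebre de Jordan euclidienne simple, ce qui r\'epond \`a
une question de Sokal. Je d\'etermine aussi les multiparam\`etres complexes pour
lesquels la distribution de Riesz sur un c\^one homog\`ene quelconque est une
mesure de Radon complexe.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
43A85 (Primary); 17C99, 44A10, 46F10 (Secondary).

\section{Introduction}

Let $V$ be a simple Euclidean Jordan algebra of rank $r$ and dimension
$n=r+\frac d2r(r-1)$, with determinant $\Delta$. The \emph{Riesz distribution}
$\cR_\alpha$, $\alpha\in\C$, is the tempered distribution on the closed positive
cone whose Laplace transform is $\Delta^{-\alpha}$ \cite[Chapter~VII]{FK}.
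Gindikin \cite{G75} found the values of $\alpha$ for which it is a positive
measure. The corresponding result for complex measures is essentially contained
in work of Hilgert and Neeb \cite[Lemma~3.3]{HN}, and was given an elementary
proof by Sokal:

\begin{theorem}[{\cite[Theorem~1.2]{Sokal}}]\label{thm.old}
The distribution $\cR_\alpha$ has order zero, that is, it is a complex Radon
measure, exactly when $\alpha\in\{0,\frac d2,\dots,(r-1)\frac d2\}$ or
$\re\alpha>(r-1)\frac d2$.
\end{theorem}

Sokal \cite[Section~1]{Sokal} asked for the order of $\cR_\alpha$ at all the
other values of $\alpha$. The main result of this note is the answer. Throughout,
$\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{thm.order}
Let $\alpha\in\C$. Let $k$ be the least $j\in\{0,\dots,r-1\}$ such that
$j\frac d2-\alpha\in\N$, and let $k=r$ if there is no such $j$. Put
\[
  b_j=(r-j)\Bigl(j\frac d2-\re\alpha\Bigr),\qquad 0\le j\le r .
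\]
Then the order of $\cR_\alpha$ is
\begin{equation}\label{eq.order}
  \max\bigl\{\lfloor b_0\rfloor+1,\ \dots,\ \lfloor b_{k-1}\rfloor+1,\ b_k\bigr\}.
\end{equation}
\end{theorem}

Note that $b_k\in\N$. The maximum vanishes exactly when $b_k=0$ and $b_j<0$ for
all $j<k$. This means $\alpha=k\frac d2$ if $k<r$, and $\re\alpha>(r-1)\frac d2$
if $k=r$, so we recover Theorem~\ref{thm.old}. The term with index $j$ comes from
the elements of rank $j$, and an intermediate rank may well dominate. On real
symmetric $8\times8$ matrices, for instance, $\cR_{1/4}$ has order $8$, because of
the matrices of rank $4$. Near a generic boundary point its order is only $4$,
while the upper bound obtained from Theorem~\ref{thm.old} and
$\cR_{1/4}=\Delta(\partial)^4\cR_{17/4}$ is $32$.

Sokal also raised the problem of treating the multiparameter Riesz distributions
$\cR_\s$, $\s\in\C^r$, and cones that are homogeneous but not symmetric.
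Theorem~\ref{thm.old} extends in both directions at once. (The definitions are
recalled in Section~\ref{sec.riesz}; for a simple Jordan algebra, $n_{ij}=d$.)

\begin{theorem}\label{thm.measure}
Let $\Omega$ be a homogeneous cone of rank $r$, with off-diagonal dimensions
$n_{ij}$ $(j<i)$, and let $\s\in\C^r$. Then $\cR_\s$ is a complex Radon measure if
and only if there is an $\varepsilon\in\{0,1\}^r$ such that, for every $i$,
\[
  s_i=\frac12\sum_{j<i}\varepsilon_jn_{ij}\ \text{ if }\varepsilon_i=0,
  \qquad
  \re s_i>\frac12\sum_{j<i}\varepsilon_jn_{ij}\ \text{ if }\varepsilon_i=1 .
\]
\end{theorem}

\noindent
For real $\s$ this is the condition for positivity found by Gindikin \cite{G75}
and Ishi \cite[Theorem~6.2]{I00}, and its sufficiency for complex $\s$ is
essentially contained in Ishi's construction of measures on the boundary orbits.
The new assertion is its necessity.

Theorem~\ref{thm.order} is classical in rank one, and the distributions
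$\cR_\alpha$ of rank two were studied in detail by Kolk and Varadarajan
\cite{KV91,KV92}. I know of no earlier formula for the order in general rank. The
later work on beta distributions \cite{RV}, on Dunkl analogues \cite{Roesler} and
on hyperbolic polynomials \cite{Wei} asks when a distribution is a measure or a
positive measure.

The proof of Theorem~\ref{thm.order} is an induction on the rank. Unless a
homogeneous distribution is supported at the origin, its order is determined by
its degree and by its order away from the origin (Proposition~\ref{prop.main}).
And away from the origin, $\cR_\alpha$ is locally the product of a smooth function
and the Riesz distribution of rank $r-1$ with parameter $\alpha-\frac d2$
(Lemmas~\ref{lem.rec} and~\ref{lem.span}). The argument gives the order along each
rank stratum, and it applies to $\cR_\s$ whenever all the differences
$s_i-s_{i+1}$ lie in $\N$ (Theorem~\ref{thm.local}). The same reduction of rank
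proves Theorem~\ref{thm.measure}.

In an Appendix I consider arbitrary multiparameters. I bound the order from both
sides, within a factor of about two, on every homogeneous cone, and I compute it
exactly on the Lorentz cones. I have not determined the exact order for arbitrary
$\s$ in rank three or more.

\section{A general result on homogeneous distributions}\label{sec.general}

Our reference for distributions is \cite{H}. A distribution $T$ has \emph{order
$\le N$} on an open set $U$ if for each compact $K\subset U$ we have
$|T(\varphi)|\le C_K\|\varphi\|_{C^N}$ for all test functions supported in $K$.
Equivalently, $T$ is locally of the form
$\sum_{|\gamma|\le N}\partial^\gamma\mu_\gamma$ with finite complex measures
$\mu_\gamma$. Let $\ord_xT$ be the least $N\in\N$ such that $T$ has order $\le N$
near $x$. By a partition of unity, the order of $T$ is $\ord T=\sup_x\ord_xT$.

Two elementary facts will be used without comment. Multiplication by a nowhere
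vanishing smooth function changes neither the support nor the local orders. And
if $\Psi$ is a submersion, the pullback $T\circ\Psi$ has support
$\Psi^{-1}(\supp T)$ and satisfies $\ord_p(T\circ\Psi)=\ord_{\Psi(p)}T$, since in
suitable local coordinates it is $1\otimes T$.

Fix exponents $\lambda_1,\dots,\lambda_n\in[1,\Lambda]$, and for $\rho>0$ let
$D_\rho x=(\rho^{\lambda_1}x_1,\dots,\rho^{\lambda_n}x_n)$. We say that
$T\in\cD'(\R^n)$ has \emph{weight} $\beta\in\C$ if
\[
  T(\varphi\circ D_\rho^{-1})=\rho^\beta\,T(\varphi)
  \qquad\text{for all }\varphi\in\cD(\R^n),\ \rho>0 ,
\]
or equivalently $\Det(D_\rho)\,T\circ D_\rho=\rho^\beta T$. Unequal exponents will
be needed only in the Appendix.

\begin{lemma}\label{lem.lower}
Let $T\ne0$ have weight $\beta$, and suppose that $\ord_0T\le N$. Then
$\Lambda N+\re\beta\ge0$. The inequality is strict if $\supp T\ne\{0\}$.
\end{lemma}

\begin{proof}
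Write $T=\sum_{|\gamma|\le N}\partial^\gamma\mu_\gamma$ near $0$, and choose $\psi$
with $T(\psi)\neq0$. For small $\rho$,
\[
  \rho^{\re\beta}|T(\psi)|=|T(\psi\circ D_\rho^{-1})|
  \le C\rho^{-\Lambda N}\sum_\gamma|\mu_\gamma|(D_\rho\supp\psi).
\]
The last sum is bounded, which gives the first claim. If $\supp T\ne\{0\}$, we can
take $0\notin\supp\psi$. The sets $D_\rho\supp\psi$ then lie in punctured balls
that decrease to the empty set, so the sum tends to zero as $\rho\downarrow0$.
\end{proof}

For the converse we use the dyadic decomposition and Taylor subtraction familiar
from the problem of extending a distribution across a point; compare
\cite[Section~3.2]{H} and \cite[Section~5]{BF}. Here we must keep count of the
derivatives.

\begin{lemma}\label{lem.upper}
Let $T\in\cD'(\R^n)$ have weight $\beta$ and have order $\le N$ on
$\R^n\setminus\{0\}$. If $N+\re\beta>0$, then $T$ has order $\le N$ on $\R^n$.
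\end{lemma}

\begin{proof}
Let $B$ be the closed unit ball. Choose a test function $\theta$ supported in $B$
and equal to $1$ near $0$, and put $\eta=\theta-\theta\circ D_2$, so that
$\supp\eta\subset B\setminus\{0\}$. Given $\varphi\in\cD(\R^n)$, let $P$ be its
Taylor polynomial of degree $N-1$ at $0$ (with $P=0$ if $N=0$), and let
$f=\varphi-P$. Then
\[
  T(\varphi)=T((1-\theta)\varphi)+T(\theta P)+T(\theta f).
\]
For $\varphi$ supported in a fixed compact set, the first two terms are at most
$C\|\varphi\|_{C^N}$ in modulus. It remains to bound the third.

For $0<\rho\le1$ we have $|D_\rho x|\le\rho|x|$ and
$|\partial^\gamma(f\circ D_\rho)(x)|\le\rho^{|\gamma|}|(\partial^\gamma f)(D_\rho x)|$.
Moreover $|\partial^\gamma f(y)|\le C\|\varphi\|_{C^N}|y|^{N-|\gamma|}$ if
$|\gamma|\le N$, while $\partial^\gamma f=\partial^\gamma\varphi$ if $|\gamma|>N$.
Hence
\begin{equation}\label{eq.taylor}
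  \|f\circ D_\rho\|_{C^M(B)}\le C_M\,\rho^N\|\varphi\|_{C^M}
  \qquad\text{for every }M\ge N .
\end{equation}
Since $\theta=\sum_{j<J}\eta\circ D_{2^j}+\theta\circ D_{2^J}$, homogeneity gives
\[
  T(\theta f)=\sum_{j=0}^{J-1}2^{-j\beta}\,T\bigl(\eta\,(f\circ D_{2^{-j}})\bigr)
  +2^{-J\beta}\,T\bigl(\theta\,(f\circ D_{2^{-J}})\bigr).
\]
Near $B$ the distribution $T$ has order $\le M$ for some finite $M\ge N$. By
\eqref{eq.taylor} the last term is therefore $O(2^{-J(N+\re\beta)})$ for fixed
$\varphi$, and it disappears as $J\to\infty$. Near $\supp\eta$ we can use
\eqref{eq.taylor} with $M=N$. Thus
\[
  |T(\theta f)|\le C\|\varphi\|_{C^N}\sum_{j\ge0}2^{-j(N+\re\beta)},
\]
and the series converges.
\end{proof}

For the ordinary dilations the two bounds meet:

\begin{proposition}\label{prop.main}
Let $T\in\cD'(\R^n)$ have weight $\beta$ for the dilations $x\mapsto\rho x$, and
suppose that $\supp T\not\subseteq\{0\}$. Then
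\[
  \ord T=\ord_0T=
  \max\Bigl\{\lfloor-\re\beta\rfloor+1,\ \sup_{x\ne0}\ord_xT\Bigr\}.
\]
\end{proposition}

\begin{proof}
We have $\ord_xT=\ord_{\rho x}T\le\ord_0T$ for small $\rho$, which gives the first
equality. An integer $N$ satisfies $N+\re\beta>0$ exactly when
$N\ge\lfloor-\re\beta\rfloor+1$. So the second equality follows from
Lemmas~\ref{lem.lower} and~\ref{lem.upper} with $\Lambda=1$.
\end{proof}

\section{Application to symmetric and homogeneous cones}\label{sec.riesz}

A \emph{homogeneous cone} is an open convex cone that contains no line and on
which its group of linear automorphisms acts transitively. Every such cone is
linearly isomorphic to one of the following form \cite{I06},
\cite[Section~3.2]{GI}. For $1\le j<i\le r$ let $V_{ij}$ be a space of real
$\nu_i\times\nu_j$ matrices, of dimension $n_{ij}$, such that
\[
  V_{ik}V_{kj}\subseteq V_{ij},\quad V_{ij}V_{kj}^{\top}\subseteq V_{ik}\quad(j<k<i),
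  \qquad AA^\top\in\R I_{\nu_i}\quad(A\in V_{ij}).
\]
Let $V$ be the space of symmetric block matrices with scalar diagonal blocks
$x_{ii}I_{\nu_i}$ and with $(i,j)$ block in $V_{ij}$ for $j<i$. The cone $\Omega$
consists of the positive definite elements of $V$, and $r$ is its rank. We put
$n=\dim V$ and $\tr x=\sum_ix_{ii}$. Let $c_i$ be the element whose only nonzero
block is $I_{\nu_i}$ in position $(i,i)$. With $V_{ii}=\R c_i$ we can write
$V=\bigoplus_{j\le i}V_{ij}$.

The lower block triangular matrices with diagonal blocks $h_{ii}I_{\nu_i}$,
$h_{ii}>0$, and with $(i,j)$ block in $V_{ij}$ form a group $H$. It acts on $V$ by
$h\cdot x=hxh^\top$, and it is simply transitive on $\Omega$. For $\s\in\C^r$ set
\[
  \chi_\s(h)=\prod_ih_{ii}^{2s_i},\qquad \Delta_\s(hh^\top)=\chi_\s(h),
\]
and let
\[
  p_i=\sum_{j<i}n_{ij},\qquad q_i=\sum_{j>i}n_{ji},\qquad
  \kappa_i=1+\frac{p_i+q_i}2 .
\]
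The Riesz distributions are defined by the following result of Gindikin:

\begin{theorem}[\cite{G64}; see also \cite{I00}]\label{thm.gindikin}
If $\re s_i>p_i/2$ for all $i$, then
\[
  \Gamma_\Omega(\s):=\int_\Omega e^{-\tr x}\Delta_{\s-\bk}(x)\,dx
  =C_\Omega\prod_{i=1}^r\Gamma\Bigl(s_i-\frac{p_i}2\Bigr),
\]
where the integral converges absolutely and $C_\Omega>0$ is a constant. The
distributions
\begin{equation}\label{eq.def}
  \cR_\s(\varphi)=\frac1{\Gamma_\Omega(\s)}\int_\Omega\varphi(x)\,\Delta_{\s-\bk}(x)\,dx
\end{equation}
extend to an entire family, indexed by $\s\in\C^r$, of tempered distributions
supported in $\overline\Omega$. Their Laplace transforms are given by
\begin{equation}\label{eq.laplace}
  \cR_\s\bigl(e^{-\tr(h\cdot x)}\bigr)=\chi_\s(h)^{-1},\qquad h\in H .
\end{equation}
\end{theorem}

\noindent
The linear forms $x\mapsto\tr(h\cdot x)$ fill the open dual cone, so
\eqref{eq.laplace} determines $\cR_\s$. It also shows that $\cR_\s\ne0$. Analytic
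continuation from \eqref{eq.def} gives, for all $\s$,
\begin{equation}\label{eq.inv}
  \cR_\s\circ h=\chi_{\s-\bk}(h)\,\cR_\s\quad(h\in H),\qquad
  \cR_\s|_\Omega=\Delta_{\s-\bk}/\Gamma_\Omega(\s).
\end{equation}
As $\sum_i\kappa_i=n$, the weight of $\cR_\s$ for the ordinary dilations is
$s_1+\dots+s_r$. To start our inductions we allow $r=0$; then $V=\{0\}$ and the
Riesz distribution is the unit mass.

We now split off the first row and column, as in the classical evaluation of
$\Gamma_\Omega$. Write $x=(t,w,x')$, where
\[
  t=x_{11},\qquad w\in W=\bigoplus_{i>1}V_{i1},\qquad
  x'\in V'=\bigoplus_{2\le j\le i}V_{ij}.
\]
The space $V'$ carries a homogeneous cone $\Omega'$ of rank $r-1$, and primes will
mark the objects attached to it. Define
\[
  \Phi(t,u,z)=(t,\ \sqrt t\,u,\ z+uu^\top),\qquad t\ge0,\ u\in W,\ z\in V'.
\]
For $t>0$ this is a diffeomorphism onto the half-space $V_+=\{x:x_{11}>0\}$, and
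\begin{equation}\label{eq.phi}
  \Phi(t,u,z)=h\cdot(c_1+z)\quad\text{with}\quad
  h=\begin{pmatrix}\sqrt t\,I&0\\u&I\end{pmatrix}\in H .
\end{equation}
Finally, put
\[
  \s'=(s_2,\dots,s_r),\qquad
  \tilde\s=\Bigl(s_2-\frac{n_{21}}2,\ \dots,\ s_r-\frac{n_{r1}}2\Bigr).
\]

\begin{lemma}\label{lem.rec}
Let $r\ge1$ and $\s\in\C^r$.
\begin{itemize}
\item[(a)] If $s_1=0$, then $\cR_\s=\delta(t)\otimes\delta(w)\otimes\cR'_{\s'}$.
\item[(b)] There is a constant $c>0$ such that, for $\varphi\in\cD(V)$,
\begin{equation}\label{eq.rec}
  \cR_\s(\varphi)=\frac c{\Gamma(s_1)}\int_0^\infty\!\!\int_W t^{s_1-1}\,
  \cR'_{\tilde\s}\bigl(\varphi(\Phi(t,u,\cdot\,))\bigr)\,du\,dt
\end{equation}
whenever $\re s_1>0$ or $\supp\varphi\subset V_+$.
\item[(c)] Let $s_1\notin-\N$ and $x=\Phi(t,u,z)$ with $t>0$. Then
$\ord_x\cR_\s=\ord_z\cR'_{\tilde\s}$, and $x\in\supp\cR_\s$ if and only if
$z\in\supp\cR'_{\tilde\s}$.
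\end{itemize}
\end{lemma}

\begin{proof}
(a) An element $h\in H$ acts on the subspace $V'$ through its lower right corner
$h'\in H'$, and $\chi_\s(h)=\chi'_{\s'}(h')$ when $s_1=0$. By \eqref{eq.laplace},
the two sides have the same Laplace transform.

(b) First let all the $\re s_i$ be large. By \eqref{eq.phi}, $\Phi$ maps
$(0,\infty)\times W\times\Omega'$ onto $\Omega$. Its Jacobian is $t^{q_1/2}$. Since
$\kappa_1=1+q_1/2$, and $\kappa_i=\kappa_i'+n_{i1}/2$ for $i\ge2$, we have
\[
  \Delta_{\s-\bk}(\Phi(t,u,z))\,t^{q_1/2}=t^{s_1-1}\Delta'_{\tilde\s-\bk'}(z).
\]
Since $p_i=p_i'+n_{i1}$, the function $\Gamma_\Omega(\s)$ is a positive constant
times $\Gamma(s_1)\Gamma_{\Omega'}(\tilde\s)$. So \eqref{eq.rec} is a change of
variables in \eqref{eq.def}.

Next, $\tr\Phi(t,u,z)=t+\tr(uu^\top)+\tr z$, so $\Phi$ is proper on
$[0,\infty)\times W\times\overline{\Omega'}$. The integrand in \eqref{eq.rec}
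therefore vanishes for $(t,u)$ outside a compact subset of $[0,\infty)\times W$
that does not depend on $\s$. This set can be taken to avoid $t=0$ if
$\supp\varphi\subset V_+$. The test function $\varphi(\Phi(t,u,\cdot\,))$ depends
continuously on $(t,u)$. By the Banach--Steinhaus theorem, its pairing with
$\cR'_{\tilde\s}$ is jointly continuous in $(t,u,\tilde\s)$, and it is entire in
$\tilde\s$. Hence the right side of \eqref{eq.rec} is analytic on
$\{\re s_1>0\}\times\C^{r-1}$, and on all of $\C^r$ if $\supp\varphi\subset V_+$.
The identity persists on these sets.

(c) By (b), on $t>0$ the pullback $\cR_\s\circ\Phi$ is
$1\otimes1\otimes\cR'_{\tilde\s}$ multiplied by
$c\,t^{s_1-1-q_1/2}/\Gamma(s_1)$, which is smooth and nowhere zero.
\end{proof}

Now let $\Omega$ be the cone of a simple Euclidean Jordan algebra. The objects
above are then those of \cite[Chapters~VI and VII]{FK}: the $c_i$ form a Jordan
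frame, the $V_{ij}$ are its Peirce spaces, $H$ is the triangular group,
$n_{ij}=d$, $\kappa_i=n/r$, and $\cR_\alpha=\cR_{(\alpha,\dots,\alpha)}$. For
$r\ge2$ the subalgebra $V'$ is simple of rank $r-1$, with the same $d$ (whose
value is immaterial in rank one). Let $\Delta_j$ and $\Delta_j^*$ be the principal
minors formed from the first $j$ and from the last $j$ idempotents. They are
homogeneous polynomials of degree $j$, and
\begin{equation}\label{eq.minors}
  \Delta_\s=\Delta^{s_r}\prod_{i=1}^{r-1}\Delta_i^{s_i-s_{i+1}},\qquad
  \mathcal L\cR_\s=\Delta^{-s_1}\prod_{i=1}^{r-1}(\Delta^*_{r-i})^{s_i-s_{i+1}},
\end{equation}
where $\mathcal L$ is the Laplace transform \cite[Sections~VII.1 and VII.2]{FK}.
Let $G\supseteq H$ be the identity component of the linear automorphism group of
$\Omega$. Then $\Delta\circ g=\Det(g)^{r/n}\Delta$ for $g\in G$, and the
$G$-orbits in $\overline\Omega$ are the sets $\Omega_l$ of elements of rank $l$,
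$0\le l\le r$ \cite[Propositions~III.4.3 and IV.3.1]{FK}.

Lemma~\ref{lem.rec}(c) describes $\cR_\s$ only on $V_+$. We can reach the other
nonzero points of $\overline\Omega$ by means of $G$, provided that
\begin{equation}\label{eq.integral}
  s_i-s_{i+1}\in\N\qquad\text{for }1\le i<r .
\end{equation}

\begin{lemma}\label{lem.span}
Assume \eqref{eq.integral}, and let $U\subseteq G$ be open and nonempty. Then
$\cR_\s$ is a finite linear combination of distributions $\cR_\s\circ g$ with
$g\in U$.
\end{lemma}

\begin{proof}
Let $P=\prod_{i<r}\Delta_i^{s_i-s_{i+1}}$, a homogeneous polynomial. Suppose that a
linear functional on the polynomials of this degree annihilates $P\circ g$ for
all $g\in U$. Then it does so for all $g\in G$, by real analyticity and the
connectedness of $G$, and in particular it annihilates $P$. Hence
$P=\sum_ma_m\,P\circ g_m$ for finitely many $g_m\in U$ and $a_m\in\C$.

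Keep the differences $s_i-s_{i+1}$ fixed and let $s_r$ vary. For large $\re s_r$,
the density of $\cR_\s$ on $\Omega$ is $P\Delta^{s_r-n/r}/\Gamma_\Omega(\s)$, so
\[
  \cR_\s=\sum_ma_m\Det(g_m)^{1-s_rr/n}\;\cR_\s\circ g_m .
\]
Both sides are entire in $s_r$.
\end{proof}

Theorem~\ref{thm.order} is the case $\s=(\alpha,\dots,\alpha)$, $l=0$ of the next
result.

\begin{theorem}\label{thm.local}
Let $V$ be a simple Euclidean Jordan algebra, and let $\s\in\C^r$ satisfy
\eqref{eq.integral}. Let $k$ be the least $j\in\{0,\dots,r-1\}$ such that
$j\frac d2-s_{j+1}\in\N$, and let $k=r$ if there is no such $j$. Put
\[
  b_j=\sum_{i=j+1}^r\Bigl(j\frac d2-\re s_i\Bigr),\qquad0\le j\le r .
\]
Then $\supp\cR_\s\subseteq\Omega_0\cup\dots\cup\Omega_k$, and for $0\le l\le k$,
\begin{equation}\label{eq.local}
  \max_{x\in\Omega_l}\ord_x\cR_\s
  =\max\bigl(\{\lfloor b_j\rfloor+1:l\le j<k\}\cup\{b_k\}\bigr).
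\end{equation}
For $l=0$ this number is the order of $\cR_\s$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.

Suppose that $k=0$, that is, $-s_1\in\N$. By \eqref{eq.minors}, $\mathcal L\cR_\s$
is a nonzero homogeneous polynomial $Q$ of degree $-\sum_is_i=b_0$. So
$\cR_\s=Q(\partial)\delta$, which has support $\Omega_0$ and order $b_0$.

Suppose now that $k\ge1$, so that Lemma~\ref{lem.rec}(c) applies. The parameter
$\tilde\s=(s_2-\frac d2,\dots,s_r-\frac d2)$ again satisfies \eqref{eq.integral},
and the numbers attached to it are
\[
  \tilde k=k-1,\qquad\tilde b_j=b_{j+1}.
\]
Let $l\ge1$. By \eqref{eq.phi}, $\Phi$ maps $(0,\infty)\times W\times\Omega'_{l-1}$
onto $\Omega_l\cap V_+$. The induction hypothesis thus shows that
$\Omega_l\cap V_+$ misses $\supp\cR_\s$ if $l>k$. If $l\le k$, it shows that
\eqref{eq.local} holds with $\Omega_l\cap V_+$ in place of $\Omega_l$.

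Let $x$ be any point of $\Omega_l$. The set $U=\{g\in G:gx\in V_+\}$ is open, and
it is nonempty because the orbit of $x$ contains $c_1+\dots+c_l$. By
Lemma~\ref{lem.span},
\[
  \ord_x\cR_\s\le\max_{g\in U}\ord_{gx}\cR_\s ,
\]
and $\cR_\s$ vanishes near $x$ if it vanishes near each $gx$, $g\in U$. All these
points $gx$ lie in $\Omega_l\cap V_+$. This proves the assertion about the
support, and \eqref{eq.local} for $1\le l\le k$.

It remains to treat the origin. Since $\cR'_{\tilde\s}\ne0$, the support of
$\cR_\s$ meets $V_+$. The weight of $\cR_\s$ has real part $-b_0$. By what we have
just proved, $\sup_{x\ne0}\ord_x\cR_\s$ is the right side of \eqref{eq.local} for
$l=1$. Proposition~\ref{prop.main} now gives \eqref{eq.local} for $l=0$, together
with the last assertion.
\end{proof}

\noindent{\bf Remarks.}
1. For $g\in G$ the distribution $\cR_\alpha\circ g$ is a nonzero multiple of
$\cR_\alpha$. So in the one-parameter case \eqref{eq.local} is the order at
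\emph{every} point of $\Omega_l$.

2. Take $r=2$, $d=n-2$ and $\alpha=1$. Then \eqref{eq.order} says that the retarded
fundamental solution of the wave operator on $\R^n$, $n\ge3$, has order
$\lfloor(n-3)/2\rfloor$. This agrees with the number of derivatives in the
classical formulae of Kirchhoff and Poisson type.

\medskip

We return to an arbitrary homogeneous cone.

\begin{proof}[Proof of Theorem~\ref{thm.measure}]
In this proof ``measure'' means ``complex Radon measure''. We claim that $\cR_\s$
is a measure if and only if one of the following holds:
\begin{itemize}
\item[(i)] $s_1=0$ and $\cR'_{\s'}$ is a measure;
\item[(ii)] $\re s_1>0$ and $\cR'_{\tilde\s}$ is a measure.
\end{itemize}
These alternatives correspond to $\varepsilon_1=0$ and $\varepsilon_1=1$, so the
theorem follows from the claim by induction on $r$.

Condition (i) is sufficient by Lemma~\ref{lem.rec}(a). Under (ii), formula
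\eqref{eq.rec} exhibits $\cR_\s$ as the image of the measure
$c\,\Gamma(s_1)^{-1}t^{s_1-1}dt\otimes du\otimes\cR'_{\tilde\s}$ on
$[0,\infty)\times W\times\overline{\Omega'}$ under the proper map $\Phi$. So
$\cR_\s$ is a measure.

Conversely, let $\cR_\s$ be a measure. By homogeneity, its total variation on the
ball of radius $\rho$ is a constant times $\rho^{\re(s_1+\dots+s_r)}$. Its Laplace
transform is therefore an absolutely convergent integral. Take $h$ diagonal in
\eqref{eq.laplace}, with $h_{11}=\sqrt\tau$ and $h_{ii}=1$ for $i>1$. We get
\[
  \tau^{-s_1}=\int_{\overline\Omega}e^{-\tau t-\tr x'}\,d\cR_\s(t,w,x'),\qquad\tau>0 .
\]
By dominated convergence, the right side has a finite limit as $\tau\to+\infty$.
The left side has one only if $s_1=0$ or $\re s_1>0$. In the first case (i)
follows from Lemma~\ref{lem.rec}(a), and in the second case (ii) follows from
Lemma~\ref{lem.rec}(c).
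\end{proof}

\noindent{\bf Remark.}
For real $\s$ the measures constructed in this proof are positive, while
\eqref{eq.laplace} shows that $\cR_\s$ cannot be positive unless $\s$ is real. So
we have also recovered the positivity theorem of \cite{G75,I00}.

\appendix
\section{Remarks on the order for arbitrary multiparameters}

When \eqref{eq.integral} fails, or the cone is not symmetric, we can still work
with the orbits of $H$. The dilations transverse to these orbits have exponents
$1$ and $2$, so Lemmas~\ref{lem.lower} and~\ref{lem.upper} no longer meet.

For $I\subseteq\{1,\dots,r\}$ put
\[
  e_I=\sum_{j\notin I}c_j,\qquad
  b_I=\sum_{i\in I}\Bigl(\frac12\sum_{j<i,\ j\notin I}n_{ij}-\re s_i\Bigr).
\]
The closed cone is the union of the orbits $H\cdot e_I$ \cite{I00}. Indeed, a
point of $\overline\Omega$ either lies in $\overline{\Omega'}$ or has the form
\eqref{eq.phi} with $z\in\overline{\Omega'}$, and we can use induction on $r$.

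\begin{proposition}\label{prop.bounds}
Let $\Omega$ be a homogeneous cone and let $\s\in\C^r$. Let $b$ be the maximum of
$0$ and the numbers $b_I$ for which $e_I\in\supp\cR_\s$. Then
\[
  b\le\ord\cR_\s\le\lfloor2b\rfloor+1 .
\]
\end{proposition}

\noindent
If $s_i-p_i/2\notin-\N$ for all $i$, then $\supp\cR_\s=\overline\Omega$ by
\eqref{eq.inv}, and $b$ is simply $\max_Ib_I$.

\begin{proof}
Fix $I\ne\varnothing$, and define
\[
  S=\bigoplus_{j\in I,\ i\ge j}V_{ij},\qquad
  \Psi\colon H\times S\to V,\quad\Psi(h,v)=h\cdot(e_I+v).
\]
The tangent space to $H\cdot e_I$ at $e_I$ consists of the matrices
$Xe_I+e_IX^\top$ with $X$ in the Lie algebra of $H$. It equals
$\bigoplus_{j\notin I,\ i\ge j}V_{ij}$, a complement of $S$. So $\Psi$ is a
submersion at $(h,v)$ for all $h$ and all small $v$.

Let $a_\rho\in H$ be diagonal, with $i$th entry $\rho$ for $i\in I$ and $1$
otherwise. It fixes $e_I$ and acts on $S$ as a dilation $D_\rho$, whose exponent
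on $V_{ij}$ is $2$ if $i\in I$ and $1$ if $i\notin I$. Since
\begin{equation}\label{eq.slice}
  \Psi(h,D_\rho v)=\Psi(ha_\rho,v),
\end{equation}
the map $\Psi$ is a submersion everywhere.

By \eqref{eq.inv}, $\chi_{\s-\bk}^{-1}\,(\cR_\s\circ\Psi)$ is invariant under left
translation in $h$. Hence $\cR_\s\circ\Psi=\chi_{\s-\bk}\otimes T$ for some
$T\in\cD'(S)$, and
\[
  \ord_vT=\ord_{e_I+v}\cR_\s\qquad(v\in S).
\]
From \eqref{eq.slice} we get $T\circ D_\rho=\chi_{\s-\bk}(a_\rho)\,T$. Adding the
exponent of $\Det D_\rho$, we find that $T$ has weight
\[
  \beta=\sum_{i\in I}(2s_i-2-p_i-q_i)+\sum_{j\in I}(2+q_j)
        +\sum_{i,j\in I,\ j<i}n_{ij},
\]
so that $\re\beta=-2b_I$. If $e_I\in\supp\cR_\s$, then $T\ne0$, and
Lemma~\ref{lem.lower} with $\Lambda=2$ gives $\ord\cR_\s\ge b_I$. This proves the
lower bound.

For $v\ne0$, let $E$ be the tangent space at $e_I+v$ to the orbit of that point.
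We have $E+S=V$, because $\Psi$ is a submersion. Also $E\cap S$ contains the
nonzero vector $\frac d{d\rho}D_\rho v|_{\rho=1}$. So this orbit has larger
dimension than $H\cdot e_I$. The local order of $\cR_\s$ is constant on each
orbit, and Lemma~\ref{lem.upper} yields:
\begin{itemize}
\item[$(*)$] If $N>2b_I$, and $\cR_\s$ has local order $\le N$ on all orbits of
larger dimension than $H\cdot e_I$, then it has local order $\le N$ on
$H\cdot e_I$.
\end{itemize}
The local order is zero on $\Omega=H\cdot e_\varnothing$ and outside the support.
The upper bound follows by applying $(*)$, with $N=\lfloor2b\rfloor+1$, to the
remaining orbits in order of decreasing dimension.
\end{proof}

On a Lorentz cone the gap can be closed. Let $Y_a=x_+^{a-1}/\Gamma(a)$ be the Riesz
distribution of rank one, and let $\omega(a)$ be its order. Thus $\omega(a)=-a$ if
$a\in-\N$, and $\omega(a)=\max\{0,\lfloor-\re a\rfloor+1\}$ otherwise.

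\begin{proposition}\label{prop.lorentz}
Let $r=2$ and $n_{21}=d\ge1$, and let $\s\in\C^2$.
\begin{itemize}
\item[(a)] If $s_1=-m$ with $m\in\N$, then $\ord\cR_\s=2m+\omega(s_2+m)$.
\item[(b)] If $s_1\notin-\N$, then
\[
  \ord\cR_\s=\max\bigl\{\omega(s_2-\tfrac d2),\ \lfloor-2\re s_1\rfloor+1,\
  \lfloor-\re(s_1+s_2)\rfloor+1\bigr\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\nu_1=d$ and $\nu_2=1$, so that $w\in\R^d$ and $x'\in\R$. Then
\eqref{eq.laplace} reads
\begin{equation}\label{eq.lorentz}
  \cR_\s\bigl(e^{-y_1t-2\xi\cdot w-y_2x'}\bigr)
  =\Bigl(y_1-\frac{\xi\cdot\xi}{y_2}\Bigr)^{-s_1}y_2^{-s_2},
\end{equation}
and this extends analytically to the tube over the dual cone.

(a) Put $a=s_2+m$. By \eqref{eq.lorentz},
\[
  \cR_\s=\bigl(\partial_t\partial_{x'}-\tfrac14\nabla_w^2\bigr)^m
  \bigl[\delta(t)\otimes\delta(w)\otimes Y_a(x')\bigr].
\]
So the order is at most $2m+\omega(a)$, with equality if $a\in-\N$. Suppose that
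$a\notin-\N$. Choose $\phi\in\cD(0,\infty)$ with $Y_a(\phi)=1$, and a test function
$\zeta(t)$ equal to $1$ near $0$. Then
$\cR_\s(\zeta\otimes\psi\otimes\phi)=((-\frac14\nabla^2)^m\psi)(0)$ for all
$\psi\in\cD(\R^d)$. Hence the order is at least $2m$, and the support is not
$\{0\}$. By Lemma~\ref{lem.lower} the order also exceeds
$-\re(s_1+s_2)=2m-\re a$. So it is at least $2m+\omega(a)$.

(b) By Lemma~\ref{lem.rec}(c), the order on $V_+$ is $\omega(s_2-\frac d2)$. The
rest of $\overline\Omega$ consists of the ray $H\cdot c_2$ and the origin. The upper
bound follows from $(*)$ with $I=\{1\}$ and $b_I=-\re s_1$, and then from
Proposition~\ref{prop.main}. That proposition also shows that $N:=\ord\cR_\s$ is at
least the first and the third entry of the maximum. It remains to prove that
$N>-2\re s_1$, and for this we may assume $\re s_1\le0$.

First, $e^{-\tr x}\cR_\s=\sum_{|\gamma|\le N}\partial^\gamma\mu_\gamma$ with
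\emph{finite} measures $\mu_\gamma$. To see this, use the partition of unity
$1=\theta(x)+\sum_{j\ge1}\eta(2^{-j}x)$, with $\theta$ and $\eta$ as in
Lemma~\ref{lem.upper} for the ordinary dilations. Both $\theta\cR_\s$ and
$\eta\cR_\s$ have such a representation with compactly supported measures, and for
$\eta\cR_\s$ the supports can be taken in $\{\tr x\ge c_0\}$ for some $c_0>0$. By
homogeneity, the $j$th piece of $\cR_\s$ is then represented by measures of mass
$O(C^j)$ supported in $\{\tr x\ge c_02^j\}$. After multiplication by $e^{-\tr x}$
the masses are summable.

The image $T$ of $e^{-\tr x}\cR_\s$ under the linear map $x\mapsto2w_1$ is
therefore a sum of derivatives of order $\le N$ of finite measures on $\R$. As in
Lemma~\ref{lem.lower}, for $\psi\in\cD(\R\setminus\{0\})$ we get
\begin{equation}\label{eq.small}
  T(\psi(\cdot/\rho))=o(\rho^{-N})\qquad\text{as }\rho\downarrow0 .
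\end{equation}
On the other hand, $\widehat T(\tau)=(1+\tau^2)^{-s_1}$ by \eqref{eq.lorentz}. So
dominated convergence gives
\[
  \rho^{-2s_1}\,T(\psi(\cdot/\rho))
  =\frac1{2\pi}\int(\rho^2+\tau^2)^{-s_1}\widehat\psi(\tau)\,d\tau
  \longrightarrow\frac1{2\pi}\int|\tau|^{-2s_1}\widehat\psi(\tau)\,d\tau .
\]
Since $s_1\notin-\N$, the function $|\tau|^{-2s_1}$ is not a polynomial, and its
Fourier transform is not supported at $0$. The limit is thus nonzero for some
$\psi\in\cD(\R\setminus\{0\})$. Comparison with \eqref{eq.small} gives
$N>-2\re s_1$.
\end{proof}

\noindent{\bf Remark.}
Both bounds in Proposition~\ref{prop.bounds} are attained for arbitrarily large
$b$. On a symmetric cone, $\cR_{-m}=\Delta(\partial)^m\delta$ has order $rm=b$. On a
Lorentz cone, take $s_1=-m-\frac12$ and $s_2$ real and large. Then $b=m+\frac12$,
and the order is $2m+2=2b+1$. Formula \eqref{eq.local} would give $0$ in this
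example, so hypothesis \eqref{eq.integral} cannot be dropped from
Theorem~\ref{thm.local}.

\end{document}
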